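\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Biharmonic hypersurfaces in $\SSS^5$ and $\SSS^6$]{The classification of biharmonic hypersurfaces in $\SSS^5$ and $\SSS^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X:M^n\to\SSS^{n+1}$, $n\le5$, be a connected proper biharmonic
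hypersurface, not assumed to be complete. We show that $X(M)$ is an open
part of $\SSS^n(1/\sqrt2)$ or of
$\SSS^p(1/\sqrt2)\times\SSS^{n-p}(1/\sqrt2)$, $2p\ne n$. This settles the
classification conjecture of Balmu\c s, Montaldo and Oniciuc in these
dimensions. For closed hypersurfaces with constant mean curvature we reach
the same conclusion for $n\le7$.
\end{abstract}
\maketitle

\section{Introduction}

An isometric immersion $X:M^n\to\SSS^{n+1}$ into the unit sphere is
biharmonic if it is a critical map of the bienergy, the squared $L^2$ norm
of the tension field \cite{Jiang}. Let $A$ be the shape operator, and put
$H=\tr A$ and $S=|A|^2$. Then $X$ is biharmonic exactly when
\begin{equation}\label{eq:biharmonic}
 \Delta H=(S-n)H,\qquad 2A\nabla H+H\nabla H=0.
\end{equation}
Every minimal hypersurface is a solution, and the other solutions are called
proper. The known proper ones are the open parts of
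\begin{equation}\label{eq:models}
 \SSS^n(1/\sqrt2)\qquad\text{and}\qquad
 \SSS^p(1/\sqrt2)\times\SSS^{n-p}(1/\sqrt2),\quad 1\le p<n,\quad 2p\ne n.
\end{equation}
In 2008, Balmu\c s--Montaldo--Oniciuc \cite{BMO1} conjectured that this list
is complete.

\begin{conjecture}\label{conj}
A connected proper biharmonic hypersurface of $\SSS^{n+1}$ is an open part of
one of the hypersurfaces \eqref{eq:models}.
\end{conjecture}

The conjecture has two halves. The first, which is often called the BMO
conjecture by itself, says that $H$ is constant. It was proved without
global assumptions by Caddeo--Montaldo--Oniciuc \cite{CMO} for $n=2$, by
Balmu\c s--Montaldo--Oniciuc \cite{BMO2} for $n=3$, by Guan--Li--Vrancken
\cite{GLV} for $n=4$, and by Fu--Hong--Zhan \cite{FHZ} for $n=5$.

When $H$ is a nonzero constant, \eqref{eq:biharmonic} reduces to $S=n$. The
second half is thus a problem of Chern type: to classify the hypersurfaces
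with constant $H\ne0$ and $S=n$. It was solved for $n=2$ in \cite{CMO}, and
for closed hypersurfaces with $n=3$ in \cite{BMO2} by means of a theorem of
Chang \cite{Chang}. In higher dimensions the conclusion is known for
isoparametric hypersurfaces \cite{IIU}, for at most two or three distinct
principal curvatures \cite{BMO1,ChenLi}, and for $|H|\ge n-2$, $n\geq 3$
\cite{BO}. Pinching theorems of Peng--Terng type, such as \cite{CHL}, apply
when $|H|$ is small. As far as we know, Conjecture~\ref{conj} has been open in
every dimension $n\ge4$, even for closed hypersurfaces with constant mean
curvature.

We prove the following two theorems.

\begin{theorem}\label{thm:main}
Let $X:M^n\to\SSS^{n+1}$, $2\le n\le5$, be a connected proper biharmonic
hypersurface. Then $X(M)$ is an open part of one of the hypersurfaces
\eqref{eq:models}.
\end{theorem}

\begin{theorem}\label{thm:closed}
Let $X:M^n\to\SSS^{n+1}$, $n\le7$, be a closed connected proper biharmonic
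hypersurface with constant mean curvature. Then $X(M)$ is one of the
hypersurfaces \eqref{eq:models}.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} is local. It assumes nothing about completeness,
embeddedness or the number of distinct principal curvatures. Its first half,
the constancy of $H$, is quoted from \cite{CMO,BMO2,GLV,FHZ}, and we prove
the second half. For $n\ge6$ we obtain only Theorem~\ref{thm:closed}, and not
the full conjecture.
\end{remark}

The main idea comes from the work of Fu--Yang \cite{FY} on self-shrinkers in
$\RR^4$ with constant $S$; their theorem was also obtained by Guan--Zhao
\cite{GZ}. Besides the usual Bochner identity for $|\nabla A|^2$, Fu and Yang
use a second one in which the derivatives are weighted by the principal
curvatures. They form a combination of the two whose quadratic part in
$h_{ijkl}$ is positive definite, minimize it, and show that the minimum is
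positive at a point where the principal curvatures are under control. The
weighted operator is of Cheng--Yau type \cite{CY}, and a related computation
at points with a double principal curvature appears in \cite{CP}.

In \cite{FY} the control comes from a maximum principle, which is not
available in a local problem. We obtain it at every point from the first
Bochner identity. The tool is a sharp inequality for $\nabla A$, which we
derive from the Weyl decomposition of an auxiliary curvature tensor. For
$n=4,5$ it shows that, wherever $\nabla A\ne0$, the smallest principal
curvature is well separated from the others, and these are close together.
For such principal curvatures a combination of the two Bochner identities is
strictly positive, which is a contradiction. Theorem~\ref{thm:closed} follows
from the same sharp inequality and an integral formula that goes back to
Peng--Terng \cite{PT}; see \cite{CHL} for constant mean curvature. No step
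needs a computer.

Section~\ref{sec:prelim} contains the two Bochner identities. In
Section~\ref{sec:reduction} we prove the sharp inequality and locate the
principal curvatures. The positivity of the combination is shown in
Section~\ref{sec:algebra}, and both theorems are deduced in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

To allow rescaling, we let the ambient sphere have curvature $\kappa>0$. Until
Section~\ref{sec:proof}, $M^n$ is a hypersurface with
\[
 H=\text{constant}>0,\qquad S=n\kappa .
\]
We write $h_{ij}$ for the second fundamental form, $h_{ijk}=\nabla_kh_{ij}$
and $h_{ijkl}=\nabla_l\nabla_kh_{ij}$. By the Codazzi equation, both arrays are
symmetric in $i,j,k$. The Gauss equation and the Ricci identity read
\begin{align*}
 R_{ijkl}&=\kappa(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})
           +h_{ik}h_{jl}-h_{il}h_{jk},\\
 h_{ijkl}-h_{ijlk}&=\sum_m(h_{mj}R_{mikl}+h_{im}R_{mjkl}).
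\end{align*}
A homothety multiplies $\lambda_i,\kappa,h_{ijk},h_{ijkl}$ by
$c,c^2,c^2,c^3$, where $\lambda_i$ are the principal curvatures, and it
preserves our assumptions.

At a given point choose a frame with $h_{ij}=\lambda_i\delta_{ij}$ and
$\lambda_1\le\dots\le\lambda_n$. Put $f_3=\sum_i\lambda_i^3$ and
\[
 E_i=\lambda_i^2-\kappa,\qquad
 D=\kappa H-f_3=-\sum_i\lambda_iE_i,\qquad
 F=\sum_iE_i^2,\qquad G=SF-D^2 .
\]
Note that $\sum_iE_i=0$. We also use the tensors and the operator
\[
 Q_{kl}=\sum_{i,j}h_{ijk}h_{ijl},\qquad
 \Phi_{ijkl}=\sum_mh_{ijm}h_{klm},\qquad
 \Box=\sum_{k,l}h_{kl}\nabla_k\nabla_l .
\]
Clearly $|\Phi|=|Q|$. For a quantity $\varphi$ that depends on a triple of
indices $(i,j,k)$, set
\[
 [\varphi]=\sum_{i,j,k}\varphi\,h_{ijk}^2,\qquad
 \av{\varphi}=[\varphi]/[1]\quad\text{if }[1]=|\nabla A|^2\ne0 .
\]
We apply this mainly to polynomials in
$\sigma_m=\lambda_i^m+\lambda_j^m+\lambda_k^m$.

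Since $H$ and $S$ are constant,
\begin{equation}\label{eq:traces}
 \sum_ih_{iik}=\sum_i\lambda_ih_{iik}=0,\qquad
 \sum_ih_{iikl}=0,\qquad \sum_i\lambda_ih_{iikl}=-Q_{kl}.
\end{equation}
Because $(\lambda_i-\lambda_l)(\kappa+\lambda_i\lambda_l)
=E_i\lambda_l-E_l\lambda_i$, the Ricci identity gives
\begin{equation}\label{eq:commute}
 h_{ijll}-h_{llij}=(E_i\lambda_l-E_l\lambda_i)\delta_{ij}.
\end{equation}
Summing over $l$ with the weights $1$ and $\lambda_l$, we find
\begin{equation}\label{eq:simons}
 \Delta A=H(A^2-\kappa I),\qquad \Box A=-Q+S(A^2-\kappa I)+DA .
\end{equation}
The first equation and $\Delta S=0$ yield
\begin{equation}\label{eq:gradA}
 |\nabla A|^2=HD .
\end{equation}
The two equations \eqref{eq:simons} also give
\begin{equation}\label{eq:f3}
 \Delta f_3=2[\sigma_1]+3H^2F/H,\qquad
 \Box f_3=[\sigma_1^2-2\sigma_2+3\kappa]+3G ;
\end{equation}
the first reads $\Delta f_3=2[\sigma_1]+3HF$. For the second we have used
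$\Box f_3=3\tr(A^2\Box A)+6[\lambda_i\lambda_j]$, together with
$SF+Df_3=G+\kappa HD$ and
$[6\lambda_i\lambda_j-3\lambda_i^2]=[\sigma_1^2-2\sigma_2]$.

\begin{lemma}\label{lem:sym}
Let $U$ be the full symmetrization of $h_{ijkl}$. Then
\[
 |\nabla^2A|^2=|U|^2+\frac32G,\qquad \Phi\cdot\nabla^2A=\Phi\cdot U ,
\]
where the dot denotes the inner product of tensors.
\end{lemma}

\begin{proof}
By the Ricci identity, $h_{ijkl}$ differs from $U_{ijkl}$ only on the
permutations of $(i,i,j,j)$ with $i\ne j$. By \eqref{eq:commute}, the
difference is $\frac12(E_i\lambda_j-E_j\lambda_i)$ at $iijj$, $ijij$, $jiij$,
and is the opposite number at $jjii$, $jiji$, $ijji$. The components of $\Phi$
have the same sum over the two groups, and
$\sum_{i<j}(E_i\lambda_j-E_j\lambda_i)^2=G$ by Lagrange's identity.
\end{proof}

The second identity below is the counterpart in the sphere of the weighted
identity in \cite[Section~2]{FY}.

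\begin{lemma}\label{lem:bochner}
Put
\begin{align*}
 w&=(n+3)\kappa+\sigma_1^2-2\sigma_2+2H\sigma_1,\\
 v&=\{(n+1)\kappa+\sigma_2\}\sigma_1-2\sigma_3
    +\frac H2(\sigma_1^2-2\sigma_2)+\frac52\kappa H+D .
\end{align*}
Then at every point
\begin{gather}
 |\nabla^2A|^2+[w]+\frac32H^2F=0,\label{eq:B1}\\
 \sum_{i,j,k,l}\lambda_lh_{ijkl}^2-3\Phi\cdot\nabla^2A+[v]+\frac32HG=0.
 \label{eq:B2}
\end{gather}
\end{lemma}

\begin{proof}
Fix $l$. Two applications of the Ricci identity give
\[
 \sum_{i,j,k}h_{ijk}(h_{ijkll}-h_{ijllk})
 =\sum_{i,j,k}h_{ijk}\Bigl\{\sum_m(4h_{mjl}R_{mikl}+h_{ijm}R_{mlkl})
   +2\lambda_j\nabla_lR_{jikl}\Bigr\}.
\]
Let $\pi_l=1$ for all $l$, or $\pi_l=\lambda_l$ for all $l$. Multiply by
$\pi_l$, sum over $l$, and insert the Gauss equation. By \eqref{eq:traces}, all
products $h_{iik}h_{llk}$ drop out, and the three terms on the right become
\[
 [4\pi_i(\kappa+\lambda_i\lambda_j)],\qquad
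 \Bigl[\sum_l\pi_l(\kappa+\lambda_i\lambda_l)
       -\pi_i(\kappa+\lambda_i^2)\Bigr],\qquad
 [2\pi_i(\lambda_i\lambda_j-\lambda_i^2)].
\]
Hence
\begin{equation}\label{eq:commutator}
 \sum_{i,j,k,l}\pi_lh_{ijk}(h_{ijkll}-h_{ijllk})
 =\Bigl[3\pi_i(\kappa+2\lambda_i\lambda_j-\lambda_i^2)
   +\sum_l\pi_l(\kappa+\lambda_i\lambda_l)\Bigr].
\end{equation}
Next we differentiate \eqref{eq:simons} and contract with $h_{ijk}$. The
derivative of $D$ does not contribute, since
$\sum_{i,j}h_{ij}h_{ijk}=0$. The derivative of $Q$ contributes
$-2\Phi\cdot\nabla^2A$, and the derivative of the coefficients of $\Box$
contributes one more term $-\Phi\cdot\nabla^2A$. Thus
\[
 \sum_{i,j,k,l}h_{ijk}h_{ijllk}=[2H\lambda_i],\qquad
 \sum_{i,j,k,l}\lambda_lh_{ijk}h_{ijllk}
 =-3\Phi\cdot\nabla^2A+[2S\lambda_i+D].
\]
Adding \eqref{eq:commutator} and symmetrizing in $i,j,k$, we obtain
\begin{align*}
 \tfrac12\Delta|\nabla A|^2
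 &=|\nabla^2A|^2+[(n+3)\kappa+\sigma_1^2-2\sigma_2+H\sigma_1],\\
 \tfrac12\Box|\nabla A|^2
 &=\sum_{i,j,k,l}\lambda_lh_{ijkl}^2-3\Phi\cdot\nabla^2A
   +[\{(n+1)\kappa+\sigma_2\}\sigma_1-2\sigma_3+\kappa H+D].
\end{align*}
By \eqref{eq:gradA}, the left sides equal $-\frac H2\Delta f_3$ and
$-\frac H2\Box f_3$. Now use \eqref{eq:f3}.
\end{proof}

\section{A reduction argument}\label{sec:reduction}

In this section $n\ge3$, and we work at a point where $\nabla A\ne0$. There
$D>0$ by \eqref{eq:gradA}. The point is not umbilical, since at an umbilical
point all $E_i$ vanish.

Let $S_0=S-H^2/n$, and let $\Omega$ be the squared distance in $\RR^n$ from
$(\lambda_i^2)$ to the plane spanned by $(1,\dots,1)$ and $(\lambda_i)$.
Decomposing the vector $(E_i)$ orthogonally, we get
\begin{equation}\label{eq:FG}
 F=\frac{D^2}{S_0}+\Omega,\qquad G=\frac{H^2D^2}{nS_0}+S\Omega .
\end{equation}
For the rest of this section we rescale so that $S_0=1$, and write
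\[
 \lambda_i=\eta+\mu_i,\qquad \sum_i\mu_i=0,\qquad \sum_i\mu_i^2=1,\qquad
 \gamma=-\sum_i\mu_i^3,\qquad \nu_i=\mu_i^2+\gamma\mu_i-\frac1n .
\]
The vector $\nu$ is orthogonal to $(1,\dots,1)$ and to $\mu$. We have
\[
 H=n\eta,\qquad \kappa=\eta^2+\frac1n,\qquad D=\gamma-2\eta,\qquad
 \Omega=|\nu|^2 .
\]
In particular $0<\eta<\gamma/2$. With $s_m=\mu_i^m+\mu_j^m+\mu_k^m$,
\begin{equation}\label{eq:w}
 w=(7n+6)\eta^2+1+\frac3n+2(n+1)\eta s_1+s_1^2-2s_2 .
\end{equation}

\begin{lemma}\label{lem:weyl}
We have
\[
 2(n+3)\av{s_2}+\frac4{n-2}\av{s_1^2}\le3(n+1).
\]
\end{lemma}

\begin{proof}
Only the first-order relations in \eqref{eq:traces} are used, so we may assume
$[1]=1$. For each $k$ define an algebraic curvature tensor by
\[
 R^k_{abcd}=\mu_a\delta_{ac}h_{bdk}+\mu_b\delta_{bd}h_{ack}
           -\mu_a\delta_{ad}h_{bck}-\mu_b\delta_{bc}h_{adk}.
\]
By \eqref{eq:traces}, its Ricci tensor is
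$\rho^k_{bd}=-(\mu_b+\mu_d)h_{bdk}$ and its scalar curvature is zero. Hence
\[
 R^k_{abcd}=W^k_{abcd}+\frac1{n-2}
 (\rho^k_{ac}\delta_{bd}+\rho^k_{bd}\delta_{ac}
  -\rho^k_{ad}\delta_{bc}-\rho^k_{bc}\delta_{ad}),
\]
where $W^k$ is the Weyl part, and
$|R^k|^2=|W^k|^2+\frac4{n-2}|\rho^k|^2$. Direct summation gives
\[
 \sum_k|R^k|^2=4-\frac83\av{s_2},\qquad
 \sum_k|\rho^k|^2=\frac13\av{s_2+s_1^2}.
\]
Put $C_{bcd}=(\mu_c-\mu_d)h_{bcd}$, so that
$|C|^2=\frac13\av{3s_2-s_1^2}$. Using \eqref{eq:traces} again, we find
$\sum_kR^k_{kbcd}=C_{bcd}$, $\sum_k\rho^k_{kc}=0$ and
$\rho^c_{bd}-\rho^d_{bc}=C_{bcd}$. Therefore
\[
 \sum_kW^k_{kbcd}=\frac{n-3}{n-2}C_{bcd}.
\]

Let $\mathcal W$ be the space of Weyl tensors. Let $\mathcal C$ be the space of
trace-free $3$-tensors that are skew in the last two indices and have zero
cyclic sum. The space $\mathcal C$ is irreducible under $O(n)$, and
\[
 \dim\mathcal W=\frac{n(n+1)(n+2)(n-3)}{12},\qquad
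 \dim\mathcal C=\frac{n(n+2)(n-2)}3 .
\]
The contraction $\theta:\RR^n\otimes\mathcal W\to\mathcal C$,
$(W^k)\mapsto\sum_kW^k_{kbcd}$, is equivariant. So $\theta\theta^*$ is a multiple
of the identity. Its trace is $\dim\mathcal W$, because the squared norms of
the $n$ slices $W_{k\cdots}$ of a tensor $W$ add up to $|W|^2$. The squared
operator norm of $\theta$ is thus $\frac{(n+1)(n-3)}{4(n-2)}$, and
\[
 \sum_k|W^k|^2\ge\frac{4(n-3)}{(n+1)(n-2)}|C|^2 .
\]
For $n=3$ this last inequality is trivial. Altogether,
\[
 1-\frac23\av{s_2}\ge\frac{\av{s_2+s_1^2}}{3(n-2)}
 +\frac{(n-3)\av{3s_2-s_1^2}}{3(n+1)(n-2)}
 =\frac{4(n-2)\av{s_2}+4\av{s_1^2}}{3(n+1)(n-2)},
\]
which is the assertion.
\end{proof}

Equality holds when $\mu_1=\mu_2$, $\mu_3=\dots=\mu_n$, and $h_{ijk}$ is
supported on the indices $1,2$.

Insert Lemma~\ref{lem:weyl} into \eqref{eq:w} and complete the square in $s_1$.
This gives
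\begin{equation}\label{eq:wbound}
 \av{w}\ge a_n\eta^2-b_n,
\end{equation}
where
\[
 a_n=7n+6-\frac{(n+1)^2(n-2)(n+3)}{(n+2)(n-1)},\qquad
 b_n=\frac{3(n+1)}{n+3}-1-\frac3n .
\]
We need the following values:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 n&3&4&5&6&7\\ \hline
 a_n&87/5&131/9&71/7&39/10&-115/27\\
 b_n&0&11/28&13/20&5/6&34/35
\end{array}
\end{equation}

\begin{lemma}\label{lem:Q}
If $n\le5$, then $|Q|^2\le\frac35|\nabla A|^4$.
\end{lemma}

\begin{proof}
In an arbitrary orthonormal frame put $x_1=h_{111}^2$,
$x_2=\sum_{j>1}h_{11j}^2$ and $x_3=\sum_{j,k>1}h_{1jk}^2$. Then
$Q_{11}=x_1+2x_2+x_3$ and $|\nabla A|^2\ge x_1+3x_2+3x_3$. The first trace
relation gives $x_1\le4x_3$, so $7Q_{11}\le5|\nabla A|^2$. Hence the eigenvalues
of $Q/|\nabla A|^2$ lie in $[0,5/7]$ and have sum $1$. The sum of their squares
is therefore at most $29/49<3/5$.
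\end{proof}

\begin{proposition}\label{prop:reduction}
Suppose that $3\le n\le5$ and that $\nabla A\ne0$ at a point. Then $n\ne3$, and
after a rescaling the principal curvatures at this point have the form
\begin{equation}\label{eq:normalform}
 \lambda_i=u-t_i,\qquad t_1=1,\qquad \sum_{i>1}t_i=0,\qquad
 \varepsilon^2:=\sum_{i>1}t_i^2\le\frac1{16}.
\end{equation}
\end{proposition}

\begin{proof}
Put $y=\eta D>0$. Divide \eqref{eq:B1} by $HD$, and use Lemma~\ref{lem:sym},
\eqref{eq:FG} and $S\ge1$. We obtain
\begin{equation}\label{eq:basic}
 \av{w}+\frac32(n+1)y+\frac{3\Omega}{2ny}\le0 .
\end{equation}
Since $a_n>0$, \eqref{eq:wbound} gives
\begin{equation}\label{eq:Omega}
 \frac32(n+1)y+\frac{3\Omega}{2ny}<b_n .
\end{equation}
As $b_3=0$, this excludes $n=3$. From now on $n\in\{4,5\}$.

We first show that
\begin{equation}\label{eq:gamma}
 \gamma^2\ge\frac1{15}.
\end{equation}
Let $q_i=Q_{ii}/|\nabla A|^2$. By the definition of $\nu$, we have
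$\av{s_2}=\frac3n-\gamma\av{s_1}+3\sum_iq_i\nu_i$. Since $\sum_i\nu_i=0$,
Lemma~\ref{lem:Q} gives
\[
 6\sum_iq_i\nu_i\le6\sqrt{\Bigl(\frac35-\frac1n\Bigr)\Omega}
 \le\frac{3\Omega}{2ny}+\Bigl(\frac{18n}5-6\Bigr)y .
\]
Substitute this in \eqref{eq:w} and \eqref{eq:basic}, and complete the square in
$s_1$. The result is
\[
 1-\frac3n\le\{\gamma+(n+1)\eta\}^2-(7n+6)\eta^2+(2.1n-7.5)y .
\]
With $y=\eta\gamma-2\eta^2$, this reads
\[
 \tfrac14\le\gamma^2+10.9\,\eta\gamma-10.8\,\eta^2\quad(n=4),\qquad
 \tfrac25\le\gamma^2+15\,\eta\gamma-11\,\eta^2\quad(n=5).
\]
The right sides increase with $\eta$ on $(0,\gamma/2)$. They are therefore at
most $\frac{15}4\gamma^2$ and $\frac{23}4\gamma^2$, and \eqref{eq:gamma} follows.

Next let $\alpha<0<\beta$ be the roots of $x^2+\gamma x-1/n$, and put
$\tau_i=(\beta-\mu_i)/(\beta-\alpha)$. Then
\[
 (\beta-\alpha)^2=\gamma^2+\frac4n,\qquad
 \nu_i=-(\beta-\alpha)^2\tau_i(1-\tau_i).
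\]
The two orthogonality relations for $\nu$ become
\begin{equation}\label{eq:k}
 \sum_i\tau_i=\sum_i\tau_i^2=\sum_i\tau_i^3=:k .
\end{equation}
From $k=n\beta/(\beta-\alpha)$ and $\gamma>0$ we get
\begin{equation}\label{eq:kgamma}
 0<k<\frac n2,\qquad \gamma^2=\frac{(n-2k)^2}{nk(n-k)} .
\end{equation}
We have $\gamma^2=(D+2\eta)^2\ge8y$. For positive $b,c,d$ one has
$y(b-cy)/(y+d)^2\le b^2/\{4d(b+cd)\}$. Applying this with $b=b_n$,
$c=\frac32(n+1)$, $d=\frac1{2n}$ and using \eqref{eq:Omega}, we find
\begin{equation}\label{eq:omega}
 \sum_i\tau_i^2(1-\tau_i)^2=\frac{\Omega}{(\gamma^2+4/n)^2}
 \le\frac{n^2b_n^2}{192\,\bigl(b_n+\frac{3(n+1)}{4n}\bigr)}<0.036 .
\end{equation}
The middle bound is less than $0.0097$ for $n=4$ and less than $0.0355$ for
$n=5$.

The numbers $\tau_i(1-\tau_i)$ have sum zero, so each has square at most
$\frac45\cdot0.036<0.17^2$. Hence, for each $i$, either $\tau_i<0.22$ or
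$\tau_i>0.78$. Let $j$ be the number of indices of the second kind. By
\eqref{eq:k}, the polynomial $P(x)=3x^2-2x^3$ satisfies $\sum_iP(\tau_i)=k$.
Moreover $P(1-x)=1-P(x)$, and
\[
 0\le P(x)\le4.21\,x^2(1-x)^2\qquad(x\le0.22).
\]
It follows from \eqref{eq:omega} that $|k-j|<0.16$. If $j\ge2$, then $k>1.84$,
and \eqref{eq:kgamma} gives $\gamma^2<0.06$. This contradicts
\eqref{eq:gamma}. On the other hand, $\sum_i\tau_i^2(1-\tau_i)=0$ forces the
largest number $\tau_1$ to be at least $1$. Thus $j=1$, and
\[
 r^2:=\sum_{i>1}\tau_i^2<\frac{0.036}{0.78^2}<0.06 .
\]

Let $\bar\tau$ be the mean of $\tau_2,\dots,\tau_n$. By \eqref{eq:k},
$(n-1)\bar\tau=\tau_1(\tau_1-1)+r^2$. Since $1\le\tau_1\le\sqrt k<n-1$,
\[
 \tau_1-\bar\tau\ge1-\frac{r^2}{n-1}>0.98 .
\]
Put $t_i=(\tau_i-\bar\tau)/(\tau_1-\bar\tau)$. Then $t_1=1$,
$\sum_{i>1}t_i=0$, and $\sum_{i>1}t_i^2<0.06/0.98^2<1/16$. Finally,
$\lambda_i$ is a decreasing affine function of $t_i$, and a rescaling makes its
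slope $-1$.
\end{proof}

\section{An algebraic inequality}\label{sec:algebra}

Now let $n\in\{4,5\}$, and suppose that the principal curvatures have the form
\eqref{eq:normalform}. Put $\phi=\frac32-u$ and define
\begin{equation}\label{eq:J}
 J=\sum_{i,j,k,l}(\lambda_l+\phi)h_{ijkl}^2-3\Phi\cdot\nabla^2A
   +[v+\phi w]+\frac32HG+\frac32\phi H^2F .
\end{equation}
This is the left side of \eqref{eq:B2} plus $\phi$ times the left side of
\eqref{eq:B1}, so it vanishes on our hypersurface. The next proposition uses
only \eqref{eq:traces}, \eqref{eq:gradA} and Lemmas~\ref{lem:sym} and
\ref{lem:Q}.

\begin{proposition}\label{prop:positive}
If $n\in\{4,5\}$, $\nabla A\ne0$, and \eqref{eq:normalform} holds, then $J>0$.
\end{proposition}

The proof has three steps. We first minimize over $h_{ijkl}$. We then bound
what remains by a weighted sum of the squares $h_{ijk}^2$. Finally we use the
trace equations to absorb the components whose weights may be negative.

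\medskip\noindent\textbf{Step 1. Minimization of the fourth-order terms.}
Put $a=1/n$ and $z=H/n>0$. Then
\begin{equation}\label{eq:kappa}
 u=a+z,\qquad S_0=1-a+\varepsilon^2,\qquad
 \kappa=a(1-a)+z^2+a\varepsilon^2 .
\end{equation}
Since $t_2,\dots,t_n$ have sum zero and $n\le5$,
\begin{equation}\label{eq:ti}
 t_i^2\le\frac34\varepsilon^2,\qquad |t_i|<0.22\qquad(i>1).
\end{equation}
Let $\zeta=\sum_{i>1}t_i^3$, so that $|\zeta|\le0.22\,\varepsilon^2$. A direct
calculation gives
\[
 D=D_0-(3a+2z)\varepsilon^2+\zeta,\qquad D_0=(1-a)(1-2a-2z).
\]
Consequently
\begin{equation}\label{eq:D}
 D_0-(3a+2z+0.22)\varepsilon^2\le D\le D_0 .
\end{equation}
As $D>0$, we have $z<\frac12-a$. In particular
\begin{equation}\label{eq:ranges}
 0<z<0.3,\qquad H<1.5,\qquad 0.2<u<0.5,\qquad \phi>1 .
\end{equation}

The weights in \eqref{eq:J} satisfy $\lambda_l+\phi=\frac32-t_l\ge\frac12$. By
Lemmas~\ref{lem:sym} and \ref{lem:Q}, and since $|\Phi|=|Q|$,
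\[
 \sum_{i,j,k,l}(\lambda_l+\phi)h_{ijkl}^2-3\Phi\cdot\nabla^2A
 \ge\frac12|U|^2-3|Q||U|+\frac34G\ge\frac34G-2.7\,H^2D^2 .
\]
By \eqref{eq:FG} and $S_0\le0.8625$, we also have
$\frac32\phi H^2F\ge1.7\,H^2D^2$. Hence
\begin{equation}\label{eq:J1}
 \frac J{HD}\ge\av{v+\phi w}-HD+\frac{3G}{2D}\Bigl(1+\frac1{2H}\Bigr).
\end{equation}

To estimate the last term, consider the vector $x$ with $x_1=-\varepsilon^2$
and $x_i=t_i+\varepsilon^2/(n-1)$ for $i>1$. It is orthogonal to $(1,\dots,1)$
and to $(t_i)$, and
\[
 |x|^2\le\frac{13}{12}\varepsilon^2,\qquad
 \sum_i\lambda_i^2x_i=\sum_it_i^2x_i
 =-\varepsilon^2+\zeta+\frac{\varepsilon^4}{n-1}\le-\frac34\varepsilon^2 .
\]
Thus $\Omega\ge\varepsilon^2/2$, and \eqref{eq:FG} gives
$G\ge(1-a)\varepsilon^2/2$. Furthermore,
\[
 1+\frac1{2H}\ge1+\frac1{10z}\ge3-10z\ge5(1-2a-2z)\ge\frac{5D}{1-a}.
\]
So the last term of \eqref{eq:J1} is at least $3.75\,\varepsilon^2$.

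\medskip\noindent\textbf{Step 2. Expansion.}
Write $p_m=t_i^m+t_j^m+t_k^m$. From $\lambda_i=u-t_i$ we get
\begin{align*}
 \sigma_1&=3u-p_1,\qquad \sigma_1^2-2\sigma_2=3u^2-2up_1+p_1^2-2p_2,\\
 \sigma_1\sigma_2-2\sigma_3&=3u^3-3u^2p_1+u(2p_1^2-3p_2)-p_1p_2+2p_3 .
\end{align*}
Together with \eqref{eq:kappa}, these give
\begin{align*}
 w={}&1+2a+6(1+a)z+(7n+6)z^2+(1+3a)\varepsilon^2-2(u+H)p_1+p_1^2-2p_2,\\
 v-uw-D={}&2a(1-a)+4.5(1-2a)z-7z^2+(2a+4.5z)\varepsilon^2\\
  &-\{1-(1-2a)z+2z^2+(1+a)\varepsilon^2\}p_1\\
  &+\frac H2(p_1^2-2p_2)+u(p_1^2-p_2)-p_1p_2+2p_3 .
\end{align*}
Now $v+\phi w=\frac32w+(v-uw-D)+D$. We insert these expressions and
\eqref{eq:D} into \eqref{eq:J1}. The coefficient of $\varepsilon^2$, apart from
the term containing $p_1$, is then $5.03+3.5a+2.5z\ge5.7+2.5z$. We conclude
that
\begin{equation}\label{eq:JY}
 J\ge[Y],\qquad
 Y=c_0+(5.7+2.5z)\varepsilon^2-\{c_1+(1+a)\varepsilon^2\}p_1+Z,
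\end{equation}
where
\[
 Z=\frac{3+H}2(p_1^2-2p_2)+u(p_1^2-p_2)-p_1p_2+2p_3
\]
and
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc}
 &c_0&c_1\\ \hline
 n=4&3+10.5z+50z^2&1.75+14.5z+2z^2\\
 n=5&2.9+9.5z+62.5z^2&1.6+17.4z+2z^2
\end{array}
\]

\medskip\noindent\textbf{Step 3. Positivity.}
Say that a triple $(i,j,k)$ has type $m$ if exactly $m$ of its entries are
equal to $1$.

\begin{lemma}\label{lem:types}
We have $Y>1.2$ on triples of type $0$, $Y>1/6$ on triples of type $1$, and
$Y>-3$ on triples of types $2$ and $3$.
\end{lemma}

\begin{proof}
We use \eqref{eq:ti}, \eqref{eq:ranges}, $1+a\le1.25$ and
$\varepsilon^2\le1/16$ throughout.

\emph{Type $0$.} Here $|p_1|\le0.66$, $p_2\le\frac94\varepsilon^2$ and
$|p_3|\le0.22\,p_2$. Hence
\[
 Z\ge-(3+H+u+0.66+0.44)p_2\ge-13.8\,\varepsilon^2 .
\]
In both dimensions $c_0-0.66\,c_1>1.8$. Therefore
$Y>1.8-9\varepsilon^2>1.2$.

\emph{Type $1$.} Let the triple be $(1,j,k)$ with $j,k>1$, and put
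$\xi=t_j+t_k$ and $\delta=t_j-t_k$. Then $|\xi|\le0.44$, and
\begin{equation}\label{eq:delta}
 \delta^2\le2\varepsilon^2-\frac23\xi^2 .
\end{equation}
For $j\ne k$ this follows from $t_j^2+t_k^2\le\varepsilon^2$, and for $j=k$
from \eqref{eq:ti}. Expanding $Z$, we find
\[
 Y=\alpha_0+\alpha_1\xi+\{5.7+2.5z-(1+a)(1+\xi)\}\varepsilon^2
   -\frac{1-u}2\xi^2-\Bigl(2+\frac{H+u}2-\xi\Bigr)\delta^2,
\]
where $\alpha_0=c_0-c_1-\frac{1+H}2$ and $\alpha_1=2+H+2u-c_1$. That is,
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc}
 &\alpha_0&\alpha_1\\ \hline
 n=4&0.75-6z+48z^2&0.75-8.5z-2z^2\\
 n=5&0.8-10.4z+60.5z^2&0.8-10.4z-2z^2
\end{array}
\]
By \eqref{eq:delta}, the last three terms of $Y$ add up to at least
\[
 (3.9+2.5z)\varepsilon^2-0.4\,\xi^2
 -(2.6+3z)\Bigl(2\varepsilon^2-\frac23\xi^2\Bigr)
 \ge\frac43\xi^2-(1.3+3.5z)\varepsilon^2\ge\frac43\xi^2-0.15 .
\]
Minimizing in $\xi$ gives $Y\ge\alpha_0-\frac3{16}\alpha_1^2-0.15$. For $n=4$
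we have $z<1/4$ and $\alpha_1^2\le0.5625-12.75z+78z^2$. For $n=5$ we have
$\alpha_1^2\le0.64-16.64z+118z^2$. Thus
\[
 \alpha_0-\frac3{16}\alpha_1^2\ge
 \begin{cases}0.64-3.7z+33z^2,&n=4,\\ 0.68-7.28z+38z^2,&n=5.\end{cases}
\]
Both quadratics exceed $0.33$ for all $z$. Hence $Y>0.18>1/6$.

\emph{Type $2$.} Let the triple be $(1,1,k)$, and put $t=t_k$. Then
\[
 Y=(c_0-2c_1+2u)+(4+2H+4u-c_1)t
  +\{5.7+2.5z-(1+a)(2+t)\}\varepsilon^2-\Bigl(\frac{7+H}2-t\Bigr)t^2 .
\]
The last two terms add up to at least
$\{2.9+2.5z-\frac34(3.72+2.5z)\}\varepsilon^2\ge0$. The coefficient of $t$ in
the second term is $3.25-2.5z-2z^2$ for $n=4$ and $3.2-3.4z-2z^2$ for $n=5$.
It lies in $(0,3.25)$, so this term exceeds $-0.72$. The first term is
$-16.5z+46z^2$ for $n=4$ and $0.1-23.3z+58.5z^2$ for $n=5$, and both exceed
$-2.23$. Hence $Y>-3$.

\emph{Type $3$.} The coefficient of $\varepsilon^2$ is positive. The other terms
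add up to $0.75-21z+44z^2$ for $n=4$ and to $0.8-29.2z+56.5z^2$ for $n=5$. Both
exceed $-3$.
\end{proof}

Let $N_m$ be the sum of $h_{ijk}^2$ over the triples of type $m$. The trace
equations \eqref{eq:traces} give $\sum_it_ih_{iik}=0$. Therefore
\[
 h_{11k}^2=\Bigl(\sum_{j>1}t_jh_{jjk}\Bigr)^2
 \le\varepsilon^2\sum_{j>1}h_{jjk}^2\qquad(1\le k\le n).
\]
Summing over $k>1$, and then taking $k=1$, we obtain
\[
 N_2\le3\varepsilon^2N_0\le\frac3{16}N_0,\qquad
 N_3\le\frac{\varepsilon^2}3N_1\le\frac1{48}N_1 .
\]
In particular $N_0+N_1>0$. By \eqref{eq:JY} and Lemma~\ref{lem:types},
\[
 J\ge\Bigl(1.2-\frac9{16}\Bigr)N_0+\Bigl(\frac16-\frac1{16}\Bigr)N_1>0 .
\]
Proposition~\ref{prop:positive} is proved.\qed

\section{Proof of the main theorems}\label{sec:proof}

For Theorem~\ref{thm:main} we use the following published result
\cite{CMO,BMO2,GLV,FHZ}: \emph{a connected biharmonic hypersurface of
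$\SSS^{n+1}$, $2\le n\le5$, has constant mean curvature.} In
Theorem~\ref{thm:closed}, constancy of $H$ is assumed. In both cases $H\ne0$,
and we choose the unit normal $\mathbf n$ so that $H>0$. By
\eqref{eq:biharmonic}, $S=n$. The previous sections therefore apply with
$\kappa=1$. We show that $\nabla A=0$.

Let $n\le5$, and suppose that $\nabla A\ne0$ at some point. This point is not
umbilical. If $n=2$, the trace equations \eqref{eq:traces} give
$h_{11k}=h_{22k}=0$, so that $\nabla A=0$, a contradiction. If $n\ge3$, then
Proposition~\ref{prop:reduction} shows that $n\in\{4,5\}$ and that
\eqref{eq:normalform} holds after a rescaling. Proposition~\ref{prop:positive}
gives $J>0$, while Lemma~\ref{lem:bochner} gives $J=0$. Hence $\nabla A=0$ on
$M$.

Now let $M$ be closed and $n\in\{6,7\}$. Since $H$ is constant, $A$ is
divergence free, and $\Box f_3=\operatorname{div}(A\nabla f_3)$. Integrating
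\eqref{eq:f3}, we obtain
\[
 \int_M\frac32H^2F=-\int_M[H\sigma_1],\qquad
 \int_M\frac32G=-\frac12\int_M[\sigma_1^2-2\sigma_2+3\kappa].
\]
With Lemma~\ref{lem:sym}, the integral of \eqref{eq:B1} becomes
\begin{equation}\label{eq:integral}
 \int_M\Bigl(|U|^2+\frac12[w+n\kappa]\Bigr)=0 .
\end{equation}
At a point where $\nabla A\ne0$, the sign of $[w+n\kappa]$ is unchanged by
rescaling, so we may use the normalization of Section~\ref{sec:reduction}.
There $n\kappa=n\eta^2+1$. By \eqref{eq:wbound} and \eqref{eq:table},
\[
 \av{w+n\kappa}\ge(a_n+n)\eta^2+1-b_n>0 .
\]
So \eqref{eq:integral} forces $\nabla A=0$ in this case as well.

It remains to identify the hypersurface. By \eqref{eq:simons}, $\nabla A=0$
implies $A^2=I$. The eigendistributions $T_+$ and $T_-$ of $A$, for the
eigenvalues $1$ and $-1$, are parallel. Regard $X$ and $\mathbf n$ as maps into
$\RR^{n+2}$, with $d\mathbf n=-A$. Then $d(X\mp\mathbf n)=I\pm A$ takes values
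in $T_\pm$. For a section $V$ of $T_\pm$ and a tangent vector $e$,
\[
 \partial_eV=\nabla_eV-(e\cdot V)(X\mp\mathbf n).
\]
Hence the orthogonal subspaces $L_\pm=T_\pm\oplus\RR(X\mp\mathbf n)$ of
$\RR^{n+2}$ are constant. The components $\frac12(X\mp\mathbf n)$ of $X$ in
$L_\pm$ have length $1/\sqrt2$. Put $p=\dim T_-$, so that $H=n-2p>0$. If $p=0$,
then $X(M)$ lies in $\SSS^n(1/\sqrt2)$. Otherwise it lies in
$\SSS^p(1/\sqrt2)\times\SSS^{n-p}(1/\sqrt2)$, and $2p\ne n$. The image is open in
this model, and it is the whole model if $M$ is closed. Theorems~\ref{thm:main}
and \ref{thm:closed} follow.\qed

\end{document}
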